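\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ntr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ball}{\mathfrak B}

\begin{document}

\title{Convergence and Nonconvergence in the Large-$N$ Quantum Bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bootstrap for large-$N$ matrix quantum mechanics bounds single-trace expectation values by combining positivity, the equations of motion, factorization and ground-state positivity. We prove that it converges to the planar ground state, for any number of matrices, whenever a confining potential is uniformly convex on an operator-norm ball whose radius follows from the constraints themselves. The upper and lower bounds on every observable then have a common limit, and the finite-$N$ ground-state moments converge to it and factorize. The theorem covers an interacting quartic family at arbitrarily strong coupling, and massive Yang--Mills matrix mechanics at weak coupling. The proof reconstructs a tracial von Neumann algebra from a feasible point and builds approximate annihilation operators from a free Hamilton--Jacobi equation. We then show that confinement alone is not sufficient. As a consequence of $\mathrm{MIP}^*=\mathrm{RE}$, there is a confining quartic potential for which one functional satisfies the constraints at every order, while its energy lies a fixed distance below that of every finite-$N$ state. No algorithmically generated family of valid constraints restores convergence for all potentials.
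\end{abstract}

\maketitle

\section{Introduction}

Han, Hartnoll and Kruthoff introduced the quantum-mechanical bootstrap as a way to solve matrix models directly at infinite $N$ \cite{HHK}, building on positivity methods for loop equations \cite{AndersonKruczenski,Lin}. The zero-temperature limit of the thermal constraints \cite{Cho} adds a condition called ground-state positivity. With it, Lin and Zheng obtained two-sided bounds that fix some observables of Yang--Mills matrix mechanics to eight digits \cite{LinZheng}. This paper asks whether such bounds close on the physical values as the order grows.

For finitely many degrees of freedom, Zhou and Keren proved convergence of the eigenstate bootstrap under sum-of-squares hypotheses on the potential \cite{ZhouKeren}. They bound the moments uniformly in the order and then apply the Stone--von Neumann theorem. Nonphysical feasible points occur at finite order \cite{Keren,KerenZhou,ZhouKeren}, and Keren asked whether a trace-positive polynomial could detect such points in multimatrix models \cite{Keren}. At infinite $N$ there is no Stone--von Neumann theorem. The commutation relations become quadratic equations for the moments, and their solutions need not come from matrices.

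Related problems are better understood. For spin systems, hierarchies with ground-state positivity are known to converge \cite{Fawzi,Araujo}. For matrix integrals, the one-matrix bootstrap has been analyzed in Ref.~\cite{KazakovZheng}, and there are boundedness and uniqueness theorems for the multimatrix loop equations \cite{GMS,GS}. Those equations contain the logarithmic derivative of the measure explicitly, whereas in quantum mechanics the wavefunction is unknown. The planar energy has a variational description by free Fisher information \cite{Agarwal}, and large-$N$ limits of convex matrix control problems are treated in Ref.~\cite{GJNP}. We know of no earlier convergence theorem for the multimatrix Hamiltonian bootstrap.

We prove that, for a confining potential, the constraints force the positions and momenta to be bounded operators. We also prove that every large-$N$ limit of the ground-state moments is an average of feasible points, so factorization does not have to be assumed. If the potential is uniformly convex on the resulting norm ball, exactly one functional is feasible at all orders. The bootstrap bounds and the physical moments therefore converge to the same limit. The main step uses ground-state positivity to show that, in every feasible point, the momentum acts on the vacuum as a monotone function of the position, and that this function is the same for all feasible points.

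The conclusion fails for general confining potentials. We obtain a quartic potential and a functional that is feasible at every order but gives a negative value to a polynomial whose trace is nonnegative on all matrices. This answers the question of Ref.~\cite{Keren} at all orders at once. The input is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, which we use as Goldbring and Hart did for the hyperfinite factor \cite{GoldbringHart}.

Section~\ref{Sec:Hierarchy} defines the hierarchy and the hypotheses. Section~\ref{Sec:Bounds} proves the moment bounds, and Section~\ref{Sec:Physical} relates feasible points to finite $N$. Convergence is proved in Section~\ref{Sec:Convergence} and the counterexample in Section~\ref{Sec:Failure}. The massless and strongly coupled Yang--Mills models remain open.

\section{The planar hierarchy}\label{Sec:Hierarchy}

\subsection{Constraints}

Let $\cA$ be the free $*$-algebra on self-adjoint letters $X_1,\ldots,X_d,P_1,\ldots,P_d$, and let $\cA_X$ be the subalgebra generated by the positions. Fix an even integer $\ell\ge2$ and a potential $V=V^*\in\cA_X$ of degree at most $\ell+2$. At rank $N$ the letters are Hermitian matrices of operators, $\ntr=N^{-1}\operatorname{Tr}$, and
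\[
[(X_a)_{ij},(P_b)_{kl}]=\frac{\ii}{N}\delta_{ab}\delta_{il}\delta_{jk},\qquad
H_N=N^2\ntr h,\qquad h=\frac12\sum_aP_a^2+V.
\]
For a word $A$ and a letter $\alpha$, put $\partial_\alpha A=\sum_{A=A_1\alpha A_2}A_1\otimes A_2$ and $D_aA=\sum_{A=A_1X_aA_2}A_2A_1$. Then $\ii[H_N,A_{ij}]=(\delta A)_{ij}$, where $\delta$ is the derivation of $\cA$ with
\[
\delta X_a=P_a,\qquad \delta P_a=-D_aV.
\]
Set $\{X_a,P_b\}=-\{P_b,X_a\}=\delta_{ab}$, let all other brackets of letters vanish, and put $\mathcal G=\sum_a([X_a,P_a]-\ii)$.

For $2K\ge\ell+2$, let $\cF_K$ be the set of normalized Hermitian linear functionals $\tau$ on $\cA_{\le2K}$ such that
\begin{gather}
\tau(A^*A)\ge0,\qquad\tau(A\mathcal G)=0,\label{eq:P}\\
\tau(\delta A)=0,\label{eq:S}\\
\cE(A):=-\ii\,\tau(A^*\delta A)\ge0,\label{eq:GS}\\
\tau(AB)-\tau(BA)=\ii\sum_{A=A_1\alpha A_2}\ \sum_{B=B_1\beta B_2}\{\alpha,\beta\}\,\tau(A_2B_1)\,\tau(B_2A_1).\label{eq:C}
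\end{gather}
Each condition is imposed when its degree is at most $2K$, where $\delta$ counts as raising degree by $\ell$. In \eqref{eq:C}, $A$ and $B$ are words. Let $\cF_\infty$ be the set of functionals on $\cA$ satisfying all the conditions.

These are positivity and gauge invariance, stationarity, ground-state positivity, and cyclicity with factorization, as in Refs.~\cite{HHK,LinZheng}. No norm bound is imposed. Equation~\eqref{eq:C} follows from the case in which $A$ is one letter, because contractions inside $A$ cancel in pairs when its letters are moved one at a time. We write $\langle A,B\rangle=\tau(A^*B)$, with seminorm $\|A\|$. By \eqref{eq:S} and \eqref{eq:GS}, the form $\cE(A,B)=-\ii\tau(A^*\delta B)$ is also Hermitian and positive semidefinite.

\subsection{Polynomial hypotheses}

A \emph{truncated trace} is a normalized Hermitian functional $\sigma$ on $(\cA_X)_{\le2k}$ that vanishes on commutators and is nonnegative on Hermitian squares. The position moments of any $\tau\in\cF_K$ form one. Let $m_j$ be the largest value of $|\sigma(w)|$ over words of length $j$.

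\begin{lemma}[H\"older inequalities]\label{lem:holder}
A truncated trace satisfies $m_{2j}=\max_a\sigma(X_a^{2j})$. If $j=(1-s)j_-+sj_+$ with $j_\pm$ even and $0\le s\le1$, then $m_j\le m_{j_-}^{1-s}m_{j_+}^s$.
\end{lemma}

\begin{proof}
Take a word attaining $m_{2j}>0$ and containing $X_a^r$, with $1\le r\le j$. Rotate it to $uv$, where $u$ and $v$ have length $j$ and $u$ ends in $X_a^r$. Since $|\sigma(uv)|^2\le\sigma(uu^*)\sigma(v^*v)$, the word $uu^*$ also attains $m_{2j}$, and it contains $X_a^{2r}$. Repeating this doubling leads to $X_a^{2j}$. The second assertion follows from the Cauchy--Schwarz inequalities $m_{2j}^2\le m_{2j-2}m_{2j+2}$ and $m_{2j+1}^2\le m_{2j}m_{2j+2}$.
\end{proof}

We call $V$ \emph{confining} if there are $c_0>0$ and $b\ge1$ such that
\begin{equation}\label{eq:conf}
c_0\,m_{2n+\ell}\le b^{2n+\ell}+\sum_a\sigma(X_a^{2n+1}D_aV)
\end{equation}
for every even $n\ge0$ and every truncated trace of degree $2n+\ell+2$. This is a variant of the trapping condition of Ref.~\cite{GMS}.

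Every potential
\begin{equation}\label{eq:leading}
V=\sum_a\Lambda_aX_a^{\ell+2}+(\text{terms of lower degree}),\qquad\Lambda_a>0,
\end{equation}
is confining. Indeed, define $y$ by $m_{2n+\ell+2}=y^{2n+\ell+2}$. By Lemma~\ref{lem:holder}, the sum in \eqref{eq:conf} is at least $cy^{2n+\ell+2}-Cy^{2n+1}(1+y)^\ell$, with $c,C>0$ independent of $n$. For large $y$ this exceeds $y^{2n+\ell}\ge m_{2n+\ell}$. For bounded $y$ all terms are absorbed in $b^{2n+\ell}$.

Our main example has $\ell=2$, $\mu>0$ and $g,\lambda\ge0$:
\begin{equation}\label{eq:model}
V=\frac{\mu^2}2Z+\frac g4Z^2-\frac\lambda4\sum_{a,b}[X_a,X_b]^2,\qquad Z=\sum_aX_a^2.
\end{equation}
At $g=0$ it is massive Yang--Mills matrix mechanics. With $x=X_a$ and $C_b=[X_b,x]$,
\[
\sigma(x^{2n+1}D_aV)=\mu^2\sigma(x^{2n+2})+g\,\sigma(x^{n+1}Zx^{n+1})+\lambda\sum_b\sum_{j=0}^{2n}\sigma(C_b^*x^jC_bx^{2n-j}).
\]
The last term is nonnegative, as one sees by letting $s,t$ be left and right multiplication by $x$ in
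\[
2\sum_{j=0}^{2n}s^jt^{2n-j}=s^{2n}+t^{2n}+(s+t)^2\sum_{j=0}^{n-1}s^{2j}t^{2n-2-2j}.
\]
So \eqref{eq:conf} holds with $c_0=\mu^2$ and $b=1$.

Let $\ball_R$ denote the self-adjoint $d$-tuples $Y$ with $\|Y\|_\infty:=\max_a\|Y_a\|_\infty\le R$, in arbitrary tracial von Neumann algebras. Inner products and $L^2$ norms of tuples include a sum over $a$. We call $V$ \emph{uniformly convex at radius $R$} if, for some $c>0$,
\begin{equation}\label{eq:convex}
\frac{d^2}{ds^2}\tau\bigl(V(Y+sk)\bigr)\Big|_{s=0}\ge c\|k\|_2^2
\end{equation}
for all $Y\in\ball_R$ and all self-adjoint tuples $k$ in the same algebra.

\section{Uniform moment bounds}\label{Sec:Bounds}

From now on $V$ is confining.

\subsection{Positions}

\begin{proposition}[Bounded positions]\label{prop:position}
There is $R$ with the following property. For every $J$ and all sufficiently large $K$, every $\tau\in\cF_K$ has $m_j\le R^j$ for $j\le J$. The number $R$ depends only on $d,\ell,c_0,b$ and an upper bound for the coefficients of $V$.
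\end{proposition}

\begin{proof}
We may take $J=2n_0+\ell$ with $n_0$ even. Put $w_j=\rho^j(j+1)^{-4}$, where $\rho\ge2b$ is the least number for which $m_j\le w_j$ for all $j\le J$. Write $[j]=j+1$ and $i\wedge j=\min(i,j)$. Implied constants below depend only on the data listed in the statement. We use repeatedly that
\begin{equation}\label{eq:w}
w_iw_j\lesssim w_{i+j}[i\wedge j]^{-4},\qquad w_i\lesssim w_j\quad(i\le j).
\end{equation}
Fix $a$ and an even $n\le n_0$, and write $x=X_a$, $p=P_a$.

\emph{Reordering.} For fixed $k$, let $t_\alpha=\tau(x^\alpha px^{k-\alpha})$. Cyclicity gives $t_{\alpha+1}-t_\alpha=\ii\tau(x^\alpha)\tau(x^{k-1-\alpha})$, so $t_\alpha+t_{k-\alpha}$ is independent of $\alpha$. It vanishes because $\sum_\alpha t_\alpha=\tau(\delta x^{k+1})=0$. Thus for $\alpha\ge\beta$,
\[
\tau(x^\alpha px^\beta)=-\tau(x^\beta px^\alpha)=\frac\ii2\sum_{u=\beta}^{\alpha-1}\tau(x^u)\tau(x^{\alpha+\beta-1-u}).
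\]
Both exponents in the sum are at least $\beta$. Hence, for $\alpha+\beta\le2n$,
\begin{equation}\label{eq:onep}
|\tau(x^\alpha px^\beta)|\lesssim w_{\alpha+\beta}[\alpha\wedge\beta]^{-3}.
\end{equation}
Next let $\alpha+\beta+\gamma=k\le2n$ and $e_\beta=\tau(x^{k-\beta}px^\beta p)$. By \eqref{eq:C},
\[
e_\beta-\tau(x^\alpha px^\beta px^\gamma)=\ii\sum_{s+u=\gamma-1}\bigl[\tau(x^{\alpha+s})\tau(x^\beta px^u)+\tau(x^{\alpha+s}px^\beta)\tau(x^u)\bigr].
\]
The factors of the first product contain at least $\alpha$ and $\beta$ positions. The second product gains $[\alpha\wedge\beta]^{-3}$ from \eqref{eq:onep}. Summing with \eqref{eq:w} gives
\begin{equation}\label{eq:twop}
\tau(x^\alpha px^\beta px^\gamma)=e_\beta+O\bigl(w_k[\alpha\wedge\beta]^{-3}\bigr).
\end{equation}
Stationarity of $x^{k+1}p$ is the virial identity
\begin{equation}\label{eq:virial}
\tau(x^{k+1}D_aV)=\sum_{\beta=0}^ke_\beta.
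\end{equation}

\emph{Weighted kinetic energy.} Take $k=2t$ with $t<n$, and let $W_j=x^j(xp+px)x^{t-1-j}$ for $0\le j<t$. By \eqref{eq:twop},
\[
\|W_j\|^2=e_{2j}+2e_{2j+1}+e_{2j+2}+O\bigl(w_{2t}[j\wedge(t-1-j)]^{-3}\bigr).
\]
The errors are summable in $j$. Also $e_{2t}=\|x^tp\|^2$ and $e_0=\|px^t\|^2+O(w_{2t})$. Comparing $\sum_j\|W_j\|^2\ge0$ with \eqref{eq:virial}, we obtain
\begin{equation}\label{eq:kinetic}
\|x^tp\|^2+\|px^t\|^2\le2\tau(x^{2t+1}D_aV)+O(w_{2t})\lesssim w_{2t+\ell+2}.
\end{equation}

\emph{The virial at order $n$.} Take $k=2n$. Then $\langle\delta x^{n+1},x^np\rangle=\sum_{\beta\ge n}e_\beta$, while \eqref{eq:twop} gives
\[
\langle\delta x^{n+1},px^n\rangle=\sum_{\beta\le n}e_\beta+O(w_{2n}),\qquad e_n=\|x^{n/2}px^{n/2}\|^2+O(w_{2n}).
\]
Since $|\langle\delta f,A\rangle|=|\cE(f,A)|$, the Cauchy--Schwarz inequality for $\cE$ yields
\begin{equation}\label{eq:mainineq}
\tau(x^{2n+1}D_aV)\le\cE(x^{n+1})^{1/2}\bigl(\cE(x^np)^{1/2}+\cE(px^n)^{1/2}\bigr)+O(w_{2n}).
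\end{equation}

\emph{Double commutators.} Give $\cA\otimes\cA$ the positive form $\langle A_1\otimes A_2,B_1\otimes B_2\rangle=\tau(A_1^*B_1)\tau(B_2A_2^*)$. The derivation $\delta$, acting on both factors, is skew-symmetric for it. Stationarity and \eqref{eq:C} give
\[
\cE(A)+\cE(A^*)=-\ii\tau([A^*,\delta A])=\sum_b\bigl(\langle\partial_{X_b}A,\partial_{P_b}\delta A\rangle-\langle\partial_{P_b}A,\partial_{X_b}\delta A\rangle\bigr).
\]
For $A=x^s$ with $s\le n+1$, this gives $2\cE(x^s)=\|\partial_xx^s\|^2\lesssim w_{2s-2}$ when $s\ge1$. For $A=x^np$ it gives
\[
\cE(x^np)+\cE(px^n)=\|\partial_xA\|^2+2\operatorname{Re}\langle\partial_xA,\delta(x^n)\otimes1\rangle+(\tau\otimes\tau)\bigl((x^{2n}\otimes1)\partial_xD_aV\bigr),
\]
where $\partial_xA=\sum_{s+t=n-1}x^s\otimes x^tp$. By \eqref{eq:kinetic} and \eqref{eq:w},
\[
\|\partial_xA\|\lesssim\sum_{s+t=n-1}(w_{2s}w_{2t+\ell+2})^{1/2}\lesssim w_{2n+\ell}^{1/2}.
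\]
The cross term is at most $2\sum_{s+t=n-1}\cE(x^s)^{1/2}\cE(x^n)^{1/2}\|px^t\|\lesssim w_{2n+\ell}$, and the last term is $O(w_{2n+\ell})$. By \eqref{eq:GS}, each of $\cE(x^np)$ and $\cE(px^n)$ is therefore $O(w_{2n+\ell})$.

\emph{Conclusion.} Inserting these bounds in \eqref{eq:mainineq} and \eqref{eq:conf} gives
\[
m_{2n+\ell}\lesssim b^{2n+\ell}+(w_{2n}w_{2n+\ell})^{1/2}\lesssim\rho^{-1}w_{2n+\ell}.
\]
Interpolating between consecutive elements of $\{0,\ell,\ell+4,\ldots,J\}$ by Lemma~\ref{lem:holder}, we get $m_j\le C\rho^{-1/(\ell+4)}w_j$ for $1\le j\le J$. If $\rho>R:=\max(2b,C^{\ell+4})$, all these bounds are strictly smaller than $w_j$, contrary to the minimality of $\rho$.
\end{proof}

\subsection{Momenta}

\begin{lemma}[Compactness]\label{lem:compact}
For each word $A$, the values $\tau(A)$ are bounded uniformly over $\tau\in\cF_K$ and sufficiently large $K$. Hence every sequence $\tau_j\in\cF_{K_j}$ with $K_j\to\infty$ has a subsequence converging moment by moment to an element of $\cF_\infty$.
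\end{lemma}

\begin{proof}
Fix $L\ge\ell+1$. A \emph{block} is a momentum letter or a position word of length at most $L$, possibly empty. Assume inductively that products of $2k-2$ blocks are bounded. For $0<\theta<1$, let $M$ be the largest value of $|\tau|$ on products of $2k$ blocks, with a weight $\theta^{-1}$ for each position block. Constants $C$ may depend on $k,L,\theta$.

By Cauchy--Schwarz, products of $2k-1$ blocks are bounded by $C\sqrt M$. Moving a block from the front of a product of $2k$ blocks to the back produces, by \eqref{eq:C}, products of two moments with $2k$ blocks in total. Each factor contains a position block, so the change is at most $C(1+\sqrt M)$. If the maximizing word contains no momentum, Proposition~\ref{prop:position} bounds $M$. Otherwise it contains some $P_a$. We apply the doubling argument of Lemma~\ref{lem:holder} to blocks. Each of its finitely many steps loses at most $C(1+\sqrt M)$, so
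\[
M\le\tau(P_a^{2k})+C(1+\sqrt M).
\]
Stationarity of $P_a^{2k-1}X_a$ gives
\begin{equation}\label{eq:pvirial}
\tau(P_a^{2k})=\sum_{j=0}^{2k-2}\tau\bigl(P_a^j(D_aV)P_a^{2k-2-j}X_a\bigr).
\end{equation}
The right side is at most $C'\theta^2M$, with $C'$ independent of $\theta$. Choosing $C'\theta^2\le1/2$ bounds $M$ and completes the induction. All constraints pass to pointwise limits.
\end{proof}

\subsection{Left and right multiplication}

Let $\tau\in\cF_\infty$, with GNS space $\cH$ and cyclic vector $\Omega$. Letters act on $\cA\Omega$ by left multiplication. For a letter $\alpha$, define right multiplication by
\[
r_\alpha A=A\alpha+\ii\sum_{A=A_1\beta A_2}\{\alpha,\beta\}\tau(A_2)A_1.
\]
Equation~\eqref{eq:C} says that $r_\alpha$ is symmetric, so it descends to $\cA\Omega$. From the definition,
\begin{equation}\label{eq:rankone}
[r_\alpha,\beta]=\ii\{\alpha,\beta\}\,|\Omega\rangle\langle\Omega|.
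\end{equation}
Such rank-one commutators are familiar from Voiculescu's dual systems \cite{Voiculescu}.

\begin{lemma}[Bounded operators]\label{lem:bounded}
The operators $X_a$ and $r_{X_a}$ have norm at most $R$. The operators $P_a$ and $r_{P_a}$ are bounded.
\end{lemma}

\begin{proof}
Let $y$ be a real linear combination of letters with $\|y^s\Omega\|\le C\rho^s$ for all $s$. The vectors $\phi=r_{\alpha_1}\cdots r_{\alpha_k}\Omega$ span $\cA\Omega$. Commuting $y^s$ through the $r_{\alpha_i}$ by \eqref{eq:rankone} gives $|\langle\phi',y^s\phi\rangle|\le C_{\phi,\phi'}(s+1)\rho^s$ for all $\phi,\phi'\in\cA\Omega$. Since $\|y^s\phi\|$ is log-convex in $s$, it follows that $\|y\phi\|\le\rho\|\phi\|$. We have $r_y^s\Omega=y^s\Omega$, so the same argument with left and right exchanged bounds $r_y$. For $y=X_a$ this proves the first assertion.

Now take $y=P_a+X_a$. Then $\delta y=y-B$ with $B=X_a+D_aV$, so
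\begin{equation}\label{eq:y}
2k\,\tau(y^{2k})=\sum_{i+j=2k-1}\tau(y^iBy^j).
\end{equation}
Let $u_n$ be the maximum of $|\tau(y^ify^j)|$ over $i+j=n$ and position words $f$ of length at most $\ell+1$. Put $q_n=\sum_{i+j=n}u_iu_j\ge u_n$ and $s_k=\|y^k\Omega\|$. Because $\{y,y\}=0$, cyclicity gives $|\tau(y^{i+1}fy^j)-\tau(y^ify^{j+1})|\le(\ell+1)u_iu_j$. Moving $f$ to the middle, and using that it is a bounded operator, we find
\[
u_n\le C\bigl(s_{\lfloor n/2\rfloor}s_{\lceil n/2\rceil}+q_{n-1}\bigr).
\]
Equation~\eqref{eq:y} gives $s_k^2\le Cu_{2k-1}$, and $s_{k-1}^2\le u_{2k-2}\le q_{2k-2}$. Treating first odd and then even $n$, these inequalities imply $u_n\le C'q_{n-1}$ for all $n\ge1$. This is the Catalan recursion, so $u_n$ grows at most exponentially. The first paragraph now bounds $y$ and $r_y$.
\end{proof}

\section{The physical moments}\label{Sec:Physical}

At fixed $N$, condition \eqref{eq:conf} with $n=0$, integrated along rays, shows that $\ntr V$ grows at least quadratically. Thus $H_N$ has a unique positive normalized ground state $\psi_N$. It is $U(N)$-invariant, and it is a Schwartz function by Agmon and elliptic estimates; see Ref.~\cite[Sec.~III]{ZhouKeren}. A Gaussian trial state shows that its energy satisfies $E_N\le CN^2$. A \emph{multitrace monomial} is a product $\ntr A_1\cdots\ntr A_r$ of traces of words.

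\begin{theorem}[Physical limits are averages of feasible points]\label{thm:physical}
Every sequence of ranks $N\to\infty$ has a subsequence for which there is a probability measure $\nu$ on $\cF_\infty$ with
\[
\lim\,\langle\psi_N,\ntr A_1\cdots\ntr A_r\,\psi_N\rangle=\int\tau(A_1)\cdots\tau(A_r)\,d\nu(\tau)
\]
for all $A_1,\ldots,A_r\in\cA$. In particular, some $\tau\in\cF_\infty$ satisfies $\tau(h)\le\liminf_NE_N/N^2$.
\end{theorem}

\begin{proof}
Reordering operator entries produces contractions. Each deletes two letters and either splits a trace, with a coefficient of order one, or joins two traces, with a coefficient of order $N^{-2}$. In this proof constants may depend on the degrees, but not on $N$.

\emph{Step 1: positions.} Put $\phi=\psi_N$ and $\tau(A)=\langle\phi,\ntr A\,\phi\rangle$. This functional satisfies \eqref{eq:P}--\eqref{eq:GS}. Fix an even $n$, and let $M=1+m_{2n+\ell}$ and $M'=1+m_{2n}$. We repeat the proof of Proposition~\ref{prop:position}, with products of moments replaced by multitrace expectations.

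By H\"older's inequality, position monomials of degree at most $2n$ are $O(M')$, and those of degree at most $2n+\ell$ are $O(M)$. Since $\phi$ is real, integration by parts reduces a monomial with one momentum to position monomials with one position fewer. The errors in \eqref{eq:twop} are therefore $O(M')$. It follows that \eqref{eq:mainineq} holds with error $O(M')$, that $\cE(x^{n+1})\lesssim M'$, and that $\|x^{n-1}p\|^2\lesssim M$ when $n>0$.

For $A=x^np$ we have
\[
\cE(A)+\cE(A^*)=-\frac{\ii}{N}\sum_{i,j}\bigl\langle\phi,[(A_{ij})^\dagger,(\delta A)_{ij}]\phi\bigr\rangle.
\]
Every term contains a contraction. Apart from terms already known to be $O(M)$, there remain monomials with two factors $p$ and $2n-2$ factors $x$. Move one momentum to the far left and the other to the far right, at a cost $O(M)$. The result is the integral of a quadratic expression in the anti-Hermitian matrix $\pi=p\phi$. In an eigenbasis of $x$, the Cauchy--Schwarz and Young inequalities bound the integrand by a constant times
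\[
\ntr(\pi^*x^{2n-2}\pi)+\Xi\,\ntr(\pi^*\pi),\qquad\Xi=\ntr x^{2n-2}.
\]
The first term integrates to $\|x^{n-1}p\|^2\lesssim M$. The second is also $O(M)$ after integration, by the relation
\begin{equation}\label{eq:energy}
\langle\phi,\Xi(H_N-E_N)\phi\rangle=0
\end{equation}
and the bound $E_N\le CN^2$. Thus \eqref{eq:conf} and \eqref{eq:mainineq} give $M\lesssim(MM')^{1/2}$. As $M'\lesssim M^{2n/(2n+\ell)}$, we conclude that $m_{2n+\ell}\le C_n$.

\emph{Step 2: momenta.} The Husimi distribution of $\phi$ defines ordinary random Hermitian matrices $\mathbf X_a,\mathbf P_a$, whose moments are the antinormally ordered expectations in $\phi$. By Wick's theorem, the expectation of a multitrace monomial is the classical expectation of the same monomial, plus a bounded combination of classical monomials with pairs of letters deleted. Step 1 and induction on the degree bound all moments of $\mathbf X$. Equation~\eqref{eq:pvirial} then expresses $\mathbb E\ntr\mathbf P_a^{2k}$ through monomials with at most $2k-2$ momenta. H\"older's inequality for matrices gives
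\[
\mathbb E\ntr\mathbf P_a^{2k}\lesssim(1+\mathbb E\ntr\mathbf P_a^{2k})^{1-1/k}.
\]
Hence every multitrace monomial has bounded expectation.

\emph{Step 3: the limit.} Along a subsequence, all these expectations converge. Traces commute up to $O(N^{-2})$, so the limit is a positive functional $\mathbb L$ on the commutative $*$-algebra generated by the symbols $\ntr A$.

Let $T=\ntr A$ with $A=A^*$, and let $T'=\ntr\delta A$. Then $(H_N-E_N)T\psi_N=-\ii T'\psi_N$, and so
\[
\|T'\psi_N\|^4\le\langle T(H_N-E_N)T\rangle\,\langle T'(H_N-E_N)T'\rangle.
\]
Each factor on the right is half a double commutator, hence a commutator of two traces, hence $O(N^{-2})$. Therefore $\mathbb L(|\ntr\delta A|^2)=0$, and $\mathbb L$ vanishes on the ideal generated by the elements $\ntr\delta A$.

Let $F$ be a multitrace polynomial with $\mathbb L(|F|^2)>0$, and put $\phi_N=F\psi_N/\|F\psi_N\|$. Since $[H_N,F]$ lies in that ideal, the relations \eqref{eq:S}, \eqref{eq:GS} and \eqref{eq:energy} hold for $\phi_N$ up to $o(1)$. They are the only properties of the ground state used in Steps 1 and 2, apart from reality in Step 1.

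Apply Step 1 with $F$ a real polynomial in $t=\ntr X_a^{2n+\ell}$. It gives $0\le\mathbb L(F^2t)\le C_n\mathbb L(F^2)$, and hence $\mathbb L(t^r)\le C_n^r$ for all $r$. By Cauchy--Schwarz and log-convexity, $t$ has norm at most $C_n$ in the GNS representation of $\mathbb L$. The limiting position moments of $\phi_N$ are thus bounded independently of $F$, for arbitrary $F$. Step 2 now gives $|\mathbb L(|F|^2\ntr A)|\le C_A\mathbb L(|F|^2)$ for every $A$. By the spectral theorem, $\mathbb L$ is represented by a probability measure $\nu$ on a compact set of normalized Hermitian functionals on $\cA$.

The operators $\ntr(A\mathcal G)$ annihilate $\psi_N$, and the one-letter form of \eqref{eq:C} is an exact identity between traces. Together with $\mathbb L(|\ntr\delta A|^2)=0$, this shows that all the equality constraints hold $\nu$-almost everywhere. Positivity and \eqref{eq:GS} for $\phi_N$ give $\int|F|^2\tau(A^*A)\,d\nu\ge0$ and $\int|F|^2\cE(A)\,d\nu\ge0$. Polynomials $F$ are dense in $L^2(\nu)$, so these constraints also hold almost everywhere. For the last assertion, start from a sequence realizing the lower limit.
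\end{proof}

\section{Convergence to the planar ground state}\label{Sec:Convergence}

At finite $N$, the ground state is annihilated by $P-\ii F(X)$, where $F$ is a multiple of $-\nabla\log\psi_N$. We will construct approximations to $F$ that make sense in every tracial von Neumann algebra, and show that they act in the same way on every feasible point.

\subsection{Reconstruction in a tracial algebra}

Let $\tau\in\cF_\infty$. Let $\cM$ be the tracial von Neumann algebra generated by the positions, so that $L^2(\cM)$ is the closure of $\cA_X\Omega$ in $\cH$, and $X\in\ball_R$. The operators $r_{X_a}$ define a right action of $\cA_X$ on $\cH$ that commutes with the left action. Put $\zeta_a=P_a\Omega$. For $f\in\cA_X$, \eqref{eq:rankone} gives
\begin{equation}\label{eq:Pf}
P_af\Omega=\zeta_af-\ii(\tau\otimes1)\partial_{X_a}f,\qquad f\zeta_a-r_{P_a}f\Omega\in L^2(\cM).
\end{equation}
The component $\eta_a$ of $\zeta_a$ orthogonal to $L^2(\cM)$ therefore satisfies $\|\eta_af\|+\|f\eta_a\|\le C\|f\|_2$, by Lemma~\ref{lem:bounded}. So the $\eta_a$ generate a normal $\cM$-bimodule.

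Every normal $\cM$-bimodule embeds in $L^2(\mathcal N)\ominus L^2(\cM)$ for some tracial von Neumann algebra $\mathcal N\supset\cM$, by Shlyakhtenko's construction of $\cM$-valued semicircular systems \cite{Shlyakhtenko}. We may thus regard $\zeta$ as a tuple in $L^2(\mathcal N)$. Write its projection onto $L^2(\cM)$ as $u+\ii v$, with $u$ and $v$ self-adjoint. Applying \eqref{eq:C} to $P_af$ gives
\begin{equation}\label{eq:conjugate}
2\tau(v_af)=(\tau\otimes\tau)(\partial_{X_a}f),\qquad f\in\cA_X.
\end{equation}
Thus $2v$ is Voiculescu's conjugate system for $X$. It is determined by the law of $X$.

A \emph{trace polynomial} is a linear combination of expressions $\tau(w_1)\cdots\tau(w_r)w_0$ in position words. We consider $d$-tuples $F$ of trace polynomials with self-adjoint values, and write $dF(Y)[k]$ for the directional derivative, extended complex-linearly in $k$. The free Laplacian acts on a word by
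\[
\Delta w=2\sum_a\ \sum_{w=w_1X_aw_2X_aw_3}\tau(w_2)\,w_1w_3,
\]
and on trace polynomials by $\Delta\tau(w)=\tau(\Delta w)$ and the Leibniz rule over the factors $\tau(w_j)$ and $w_0$. Define
\[
\mathcal R(F)=DV-dF[F]+\tfrac12\Delta F.
\]
The equation $\mathcal R(F)=0$ is the gradient of the Hamilton--Jacobi equation for the ground state.

\begin{lemma}[Ground-state inequality]\label{lem:key}
Suppose that $F-\omega\,\mathrm{Id}$ is $\theta$-Lipschitz for the $L^2$ norm on $\ball_{R+1}$. Then
\begin{equation}\label{eq:key}
(\omega-\theta)\,\|\zeta-\ii F(X)\|_2^2\le\langle v-F(X),\mathcal R(F)(X)\rangle.
\end{equation}
\end{lemma}

\begin{proof}
For a position word $w$, \eqref{eq:Pf} gives $(\delta w)\Omega=dw[\zeta]-\frac\ii2\Delta w$. By stationarity, the trace of the right side is zero. Let $\widehat F\in\cA_X^d$ be obtained by evaluating the traces in $F$ at $X$. The terms of $dF[\zeta]-\frac\ii2\Delta F$ in which a trace is differentiated cancel, so
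\[
(\delta\widehat F)\Omega=dF[\zeta]-\tfrac\ii2\Delta F.
\]
Put $A=P-\ii\widehat F$, so that $A\Omega=\zeta-\ii F(X)$. Then
\[
-\ii(\delta A)\Omega=\ii DV-dF[\zeta]+\tfrac\ii2\Delta F=-dF[A\Omega]+\ii\,\mathcal R(F).
\]
Pair this with $A\Omega$ and take real parts. The left side gives $\sum_a\cE(A_a)\ge0$. The Lipschitz bound, applied in $\mathcal N$, gives $\operatorname{Re}\langle A\Omega,dF[A\Omega]\rangle\ge(\omega-\theta)\|A\Omega\|^2$. Since $\mathcal R(F)(X)$ is a self-adjoint tuple in $\cM$, the last term contributes the right side of \eqref{eq:key}.
\end{proof}

\subsection{Approximate annihilation operators}

Assume now that $V$ is uniformly convex at radius $R$. On $\ball_R$ its Hessian lies between $c$ and some constant $c'$. With $\omega^2=(c+c')/2$, we have
\[
DV=\omega^2\,\mathrm{Id}+B,
\]
where $B$ is $\kappa$-Lipschitz in $L^2$ on $\ball_R$ and $\kappa=(c'-c)/2<\omega^2$. Choose $0<\theta<\omega$ with $\theta(2\omega-\theta)>\kappa$, and put $\gamma=\omega-\theta$. Let $\beta$ bound $\|B\|_\infty$ on $\ball_R$.

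Let $S$ be a standard semicircular family that is free from the algebra containing $Y$, and let $\mathsf E$ be the conditional expectation onto that algebra. The free heat semigroup
\[
\mathsf T_sG(Y)=\mathsf E\,G(Y+\sqrt sS)
\]
maps trace polynomials to trace polynomials, and equals $e^{s\Delta/2}$ on them \cite{Cebron,Jekel}. It preserves $L^2$ Lipschitz bounds and operator-norm bounds if the ball is shrunk by $2\sqrt s$. For $\theta$-Lipschitz $G$ it satisfies $\|\mathsf T_sG(Y)-G(Y)\|_2\le\theta\sqrt{ds}$.

\begin{proposition}[A common drift]\label{prop:drift}
Let $\tau,\tau'\in\cF_\infty$, with associated tuples $X,\zeta$ and $X',\zeta'$. For every $\varepsilon'>0$ there is $F$ such that $F-\omega\,\mathrm{Id}$ is $\theta$-Lipschitz on $\ball_{R+2}$ and
\[
\|\zeta-\ii F(X)\|_2+\|\zeta'-\ii F(X')\|_2<\varepsilon'.
\]
\end{proposition}

\begin{proof}
We solve $\partial_sF=\mathcal R(F)$ approximately by a splitting scheme, as in Jekel's treatment of convex matrix integrals \cite{Jekel}. Only first derivatives will be uniformly controlled. We therefore smooth the iterates and use a commutator estimate in the manner of DiPerna and Lions \cite{DiPernaLions}.

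\emph{The scheme.} Let $\varepsilon$ be small, and put
\[
t=\varepsilon^{1/3},\qquad n=\lceil\varepsilon^{-2}\rceil,\qquad R_k=R+5+(n-k)(2\sqrt\varepsilon+\varepsilon\beta/\omega).
\]
Choose a real polynomial $\chi$ with $|\chi|\le R$ and $|\chi'|\le1$ on $[-R_0,R_0]$, and with $|\chi(x)-x|\le\varepsilon$ on $[-R,R]$. Applied componentwise, $\chi$ maps $\ball_{R_0}$ into $\ball_R$ and is $1$-Lipschitz in $L^2$. Starting from $G_0=0$, define trace polynomials
\begin{gather*}
U_k=\mathsf T_\varepsilon G_k,\qquad\Phi_k=\omega\,\mathrm{Id}+U_k,\qquad G_{k,r}=U_k\circ(\mathrm{Id}-r\Phi_k)\quad(0\le r\le\varepsilon),\\
G_{k+1}=(1-\varepsilon\omega)G_{k,\varepsilon}+\varepsilon B\circ\chi.
\end{gather*}
We claim that on $\ball_{R_k}$ the map $G_k$ is $\theta$-Lipschitz and has operator norm at most $\beta/\omega$. If this holds for $k$, then $\mathrm{Id}-r\Phi_k$ maps $\ball_{R_{k+1}}$ into $\ball_{R_k-2\sqrt\varepsilon}$ with Lipschitz constant $1-r\gamma$. So $G_{k+1}$ has the required norm bound, and its Lipschitz constant is at most
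\[
(1-\varepsilon\omega)(1-\varepsilon\gamma)\theta+\varepsilon\kappa=\theta-\varepsilon\bigl(\theta(2\omega-\theta)-\kappa\bigr)+O(\varepsilon^2)\le\theta.
\]
All error terms below are in $L^2$, with constants independent of $k$, $\varepsilon$ and $\chi$.

\emph{Consistency.} Let
\[
\overline G_k=\frac1\varepsilon\int_0^\varepsilon G_{k,r}\,dr,\qquad\mathsf M=\frac1t\int_0^t\mathsf T_s\,ds,\qquad F_k=\omega\,\mathrm{Id}+\mathsf MG_k,\qquad\overline F_k=\omega\,\mathrm{Id}+\mathsf M\overline G_k.
\]
The map $\mathsf M\overline G_k$ is $\theta$-Lipschitz on $\ball_{R+2}$. On $\ball_{R+4}$, the maps $G_k$, $\mathsf T_rG_k$, $G_{k,r}$ and $\overline G_k$ agree up to $O(\sqrt\varepsilon)$ for $r\le\varepsilon$. We show that, at $X$,
\begin{equation}\label{eq:consistent}
F_{k+1}-F_k=\varepsilon\,\mathcal R(\overline F_k)+O(\varepsilon^{7/6}).
\end{equation}
To do so, apply $\mathsf M$ to the three terms of
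\[
G_{k+1}-G_k=(\mathsf T_\varepsilon-1)G_k+(G_{k,\varepsilon}-U_k)+\varepsilon(B\circ\chi-\omega G_{k,\varepsilon}).
\]

Since $\frac12\Delta\mathsf M=(\mathsf T_t-1)/t$, the first term gives
\[
\frac{\mathsf T_t-1}t\int_0^\varepsilon\mathsf T_rG_k\,dr=\frac\varepsilon2\Delta\overline F_k+O(\varepsilon^{3/2}/t).
\]

For the second term, the chain rule and the Lipschitz bounds give $\partial_rG_{k,r}=-dG_{k,r}[\Phi_k]+O(\varepsilon)$ on $\ball_{R+2}$. Hence $G_{k,\varepsilon}-U_k=-\varepsilon\,d\overline G_k[\Phi_k]+O(\varepsilon^2)$. For $s\le t$ we have $\Phi_k(X+\sqrt sS)=\overline F_k(X)+O(\sqrt t)$, and the derivative of $\overline G_k$ has norm at most $\theta$. So the second term gives
\[
-\varepsilon\,d(\mathsf M\overline G_k)[\overline F_k]+O(\varepsilon\sqrt t).
\]

The third term gives $\varepsilon(B-\omega\mathsf M\overline G_k)+O(\varepsilon\sqrt t)$. The three main terms add up to $\varepsilon\mathcal R(\overline F_k)$, because
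\[
d\overline F_k[\overline F_k]=\omega^2X+\omega\mathsf M\overline G_k+d(\mathsf M\overline G_k)[\overline F_k].
\]
This proves \eqref{eq:consistent}.

\emph{Summation.} At $X$ we have $\mathcal R(\overline F_k)=O(t^{-1/2})$ and $F_k-\overline F_k=O(\sqrt\varepsilon)$. Equation~\eqref{eq:consistent} and Lemma~\ref{lem:key} therefore give
\begin{align*}
\|v-F_{k+1}\|_2^2-\|v-F_k\|_2^2&=-2\varepsilon\langle v-\overline F_k,\mathcal R(\overline F_k)\rangle+O(\varepsilon^{7/6})\\
&\le-2\varepsilon\gamma\|\zeta-\ii\overline F_k\|_2^2+O(\varepsilon^{7/6}).
\end{align*}
The same inequality holds at $X'$, with the same trace polynomials. Add the two and sum over $k<n$. The average over $k$ of $\|\zeta-\ii\overline F_k(X)\|_2^2+\|\zeta'-\ii\overline F_k(X')\|_2^2$ is then $O((n\varepsilon)^{-1}+\varepsilon^{1/6})$, which tends to zero with $\varepsilon$. Take $F=\overline F_k$ for a minimizing $k$.
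\end{proof}

\subsection{Uniqueness and convergence}

\begin{theorem}[Convergence of the planar bootstrap]\label{thm:main}
Let $V$ be confining and uniformly convex at the radius $R$ of Proposition~\ref{prop:position}. Then $\cF_\infty$ consists of one functional $\tau_*$. For all $A,A_1,\ldots,A_r\in\cA$,
\begin{gather}
\lim_{K\to\infty}\ \sup_{\tau\in\cF_K}|\tau(A)-\tau_*(A)|=0,\label{eq:bootlimit}\\
\lim_{N\to\infty}\langle\psi_N,\ntr A_1\cdots\ntr A_r\,\psi_N\rangle=\tau_*(A_1)\cdots\tau_*(A_r).\label{eq:physlimit}
\end{gather}
In particular, $E_N/N^2\to\tau_*(h)$.
\end{theorem}

\begin{proof}
The set $\cF_\infty$ is nonempty by Theorem~\ref{thm:physical}. Let $\tau,\tau'$ be two of its elements. Proposition~\ref{prop:drift} shows that $\zeta$ is a limit of anti-Hermitian tuples in $\cM$. Hence $\zeta=\ii v$, and likewise $\zeta'=\ii v'$.

Fix $0<t\le1$. Let $Y=X+\sqrt tS$ and $Y'=X'+\sqrt tS'$ be free semicircular perturbations, and let $v_t$ be the conditional expectation of $v$ onto $W^*(Y)$. By Ref.~\cite[Sec.~3]{Voiculescu}, $v_t$ satisfies \eqref{eq:conjugate} for $Y$, and the conditional expectation of $S$ onto $W^*(Y)$ is $2\sqrt t\,v_t$. In particular $\langle v_t,Y\rangle=d/2$. Define $v_t'$ in the same way.

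Let $C(t)$ be the maximum of $\langle Y,Y'\rangle$ over all realizations of the two laws in a common tracial algebra; it is attained by compactness \cite{BianeVoiculescu}. Adding the same free semicircular increment to an optimal pair at time $t-s$ shows that
\[
C(t)\ge C(t-s)+sd.
\]
Now take an optimal pair at time $t$. Enlarge its algebra by amalgamated free products with $W^*(X,S)$ over $W^*(Y)$, and with $W^*(X',S')$ over $W^*(Y')$. Then $\langle S,Y'\rangle=2\sqrt t\langle v_t,Y'\rangle$ and $\langle Y,S'\rangle=2\sqrt t\langle Y,v_t'\rangle$. Using the pair $X+\sqrt{t-s}\,S$, $X'+\sqrt{t-s}\,S'$ gives
\[
C(t-s)\ge C(t)-s\bigl(\langle v_t,Y'\rangle+\langle Y,v_t'\rangle\bigr)-O(s^2).
\]
Letting $s\downarrow0$ in the last two inequalities, we obtain
\[
\langle v_t-v_t',Y-Y'\rangle=d-\langle v_t,Y'\rangle-\langle Y,v_t'\rangle\le0.
\]
For the map $F$ of Proposition~\ref{prop:drift},
\[
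\|v_t-F(Y)\|_2\le\|v-F(Y)\|_2\le\varepsilon'+2\omega\sqrt{dt},
\]
and the same bound holds with primes. Consequently
\[
\gamma\|Y-Y'\|_2^2\le\langle F(Y)-F(Y'),Y-Y'\rangle\le\bigl(2\varepsilon'+4\omega\sqrt{dt}\bigr)\|Y-Y'\|_2.
\]
Since $\varepsilon'$ and $t$ are arbitrary, the bounded tuples $X$ and $X'$ have realizations arbitrarily close in $L^2$. They therefore have the same law.

This law determines $v$. By \eqref{eq:Pf} and $\zeta=\ii v$, it also determines $P_a$ on $\cA_X\Omega$, and $P_a$ maps that space into $L^2(\cM)$. As $P_a$ is bounded, $\cH=L^2(\cM)$ and the whole representation is determined. Hence $\tau=\tau'$. Lemma~\ref{lem:compact} now gives \eqref{eq:bootlimit}, and Theorem~\ref{thm:physical} gives \eqref{eq:physlimit}.
\end{proof}

Equation~\eqref{eq:bootlimit} persists for any smaller feasible sets that contain $\tau_*$. In particular, one may impose the symmetries of the model.

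\subsection{Applications}

\begin{corollary}[Quartic and Yang--Mills models]\label{cor:quartic}
For each $d$ there is $\lambda_0>0$ such that Theorem~\ref{thm:main} applies to \eqref{eq:model} whenever
\[
\lambda\le\max\bigl(g/2,\ \lambda_0\mu^3\bigr).
\]
\end{corollary}

\begin{proof}
A canonical rescaling sets $\mu=1$ and divides $g$ and $\lambda$ by $\mu^3$. Put $Q=\sum_{a,b}\|Y_bk_a\|_2^2$. The Hessian of $\tau(Z^2)/4$ at $Y$ is a square plus $\tau(Z\sum_ak_a^2)=Q$. The Hessian of the commutator term is a sum of squares plus
\[
-\lambda\sum_{a,b}\tau([Y_a,Y_b][k_a,k_b])=2\lambda\Bigl\|\sum_bY_bk_b\Bigr\|_2^2-2\lambda\sum_{a,b}\tau(Y_bk_a\,k_bY_a)\ge-2\lambda Q.
\]
The left side of \eqref{eq:convex} is thus at least $\|k\|_2^2+(g-2\lambda)Q$. If $g\ge2\lambda$, the potential is uniformly convex at every radius. If $g<2\lambda\le1$, Proposition~\ref{prop:position} gives a radius $R$ depending only on $d$, and $Q\le dR^2\|k\|_2^2$. It suffices to take $\lambda_0=\min\{1/2,(4dR^2)^{-1}\}$.
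\end{proof}

For $d=1$ the commutator term is absent, so the one-matrix quartic model of Ref.~\cite{HHK} is covered at every coupling. With one matrix, the lower bound on the energy converges even without convexity.

\begin{proposition}[One matrix]\label{prop:one}
If $d=1$ and $V$ is confining, then $\inf_{\tau\in\cF_K}\tau(h)$ increases to $\lim_NE_N/N^2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:compact}, the infima increase to the minimum of $\tau(h)$ over $\cF_\infty$. By Theorem~\ref{thm:physical}, this minimum is at most $\liminf_NE_N/N^2$. Conversely, each $\tau\in\cF_\infty$ has $\tau(P^2)\ge\|v\|_2^2$. The existence of the conjugate variable $2v$ implies that $X$ has a density $\varrho$, with $\|2v\|_2^2=\frac43\pi^2\int\varrho^3$ \cite[Ch.~8]{MingoSpeicher}. So $\tau(h)\ge\int(\frac16\pi^2\varrho^3+V\varrho)$. The minimum of this functional over probability densities is $\lim_NE_N/N^2$, by the free-fermion solution \cite{BIPZ}.
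\end{proof}

\section{A quartic potential without convergence}\label{Sec:Failure}

We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP} in its synchronous form, as stated in Ref.~\cite[Sec.~3]{GoldbringHart} using Ref.~\cite{KPS}. From a Turing machine one can compute finite sets $I,O$ and rational numbers $c_{xy}^{ab}\ge0$ with the following property. Consider the infimum of
\[
\sum_{x,y\in I}\sum_{a,b\in O}c_{xy}^{ab}\ntr(e_{xa}e_{yb})
\]
over matrices of all sizes such that $(e_{xa})_{a\in O}$ is a projective measurement for each $x$. It equals $0$ if the machine halts, and is at least $1/2$ otherwise.

\begin{theorem}[Nonphysical points at all orders]\label{thm:failure}
There are $d$, a confining quartic potential $V$ with rational coefficients, a number $\Gamma>0$ and a functional $\tau\in\cF_\infty$ such that
\[
\tau(V)\le\tau(h)\le\Gamma/6,
\]
whereas $\ntr V(X)\ge\Gamma/4$ for all Hermitian matrices $X$ of all sizes. Consequently, for all $K$ and $N$,
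\[
\inf_{\tau'\in\cF_K}\tau'(h)\le\frac{E_N}{N^2}-\frac\Gamma{12},
\]
and the position moments of $\tau$ are not a limit of moments of random matrices.

The same conclusion holds, with a suitable $V$, if the hierarchy is strengthened by any algorithm that takes $V$ and lists non-strict rational polynomial inequalities in the moments, provided these always hold almost everywhere for the measures of Theorem~\ref{thm:physical}.
\end{theorem}

\begin{proof}
Given a machine, introduce $d=|I||O|$ positions $X_{xa}$, and put
\[
f=\frac12\sum c_{xy}^{ab}(X_{xa}X_{yb}+X_{yb}X_{xa}),\qquad q=\sum_{x,a}(X_{xa}^2-X_{xa})^2+\sum_x\Bigl(\sum_aX_{xa}-1\Bigr)^2.
\]
All constants below are computable from the machine and independent of the matrix size.

We first recall why matrices with $\varepsilon=\ntr q(X)\le1$ are close to projective measurements; compare Ref.~\cite[Lemma~3.5]{KPS}. The spectral projection $\pi_{xa}$ of $X_{xa}$ for $(1/2,\infty)$ is within $2\sqrt\varepsilon$ of $X_{xa}$ in $L^2$. Thus $\|\sum_a\pi_{xa}-1\|_2\lesssim\sqrt\varepsilon$, and
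\[
\sum_{a\ne b}\|\pi_{xa}\pi_{xb}\|_2^2=\ntr\Bigl(\sum_a\pi_{xa}\Bigr)^2-\ntr\sum_a\pi_{xa}\lesssim\sqrt\varepsilon.
\]
Label the elements of $O$ by integers, and put $Y_x=\sum_aa\pi_{xa}$. Let $e_{xa}$ be the spectral projections of $Y_x$ obtained by rounding its eigenvalues to the nearest label. For $b\ne a$ we have $\|e_{xb}\pi_{xa}\|_2\le2\|(Y_x-a)\pi_{xa}\|_2\lesssim\varepsilon^{1/4}$. It follows that $\|X-e\|_2\lesssim\varepsilon^{1/4}$.

For $\varepsilon\ge1$ we have $|\ntr f(X)|\lesssim\varepsilon$. In both cases, then, there are projective measurements $e$ with $|\ntr f(X)-\ntr f(e)|\le C(\varepsilon^{1/4}+\varepsilon)$. Choose a rational $\Lambda>0$ such that $C(\varepsilon^{1/4}+\varepsilon)\le\frac14+\Lambda\varepsilon$ for all $\varepsilon\ge0$. Set
\[
V=\Gamma(f+\Lambda q),
\]
with $\Gamma$ to be chosen. This potential has the form \eqref{eq:leading}, so it is confining. If the machine does not halt, then $\ntr V\ge\Gamma/4$ on all matrices.

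If the machine halts, then for all large $N$ there are projective measurements $e$ of size $N$ with $\ntr f(e)\le1/50$. They are obtained by repeating a fixed example along the diagonal and padding. Take the Gaussian wavefunction centered at $e$ with $\langle\ntr(X_{xa}-e_{xa})^2\rangle=s\le1$. Since $\|e\|_\infty\le1$, it gives
\[
\frac{E_N}{N^2}\le\frac d{8s}+\Gamma\Bigl(\frac1{50}+C'\sqrt s\Bigr).
\]
Choose $s$ and then a rational $\Gamma$ so that the right side is at most $\Gamma/8$. These choices do not depend on $e$ or on whether the machine halts. By Theorem~\ref{thm:physical}, in the halting case some $\tau\in\cF_\infty$ has $\tau(h)\le\Gamma/8$.

For each $K$, the statement that every $\tau\in\cF_K$ has $\tau(h)>\Gamma/6$ is a first-order sentence over the reals with rational coefficients. It is decidable by Tarski's theorem. For a halting machine it is false for all $K$. If it were true for some $K$ for every nonhalting machine, the nonhalting machines would be recursively enumerable, which is impossible. Hence, for some nonhalting machine, each $\cF_K$ contains a point with $\tau(h)\le\Gamma/6$. Lemma~\ref{lem:compact} gives such a point in $\cF_\infty$.

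For a strengthened hierarchy, impose at level $K$ those of the first $K$ listed inequalities that involve only retained moments. The argument is unchanged.
\end{proof}

\section{Discussion}

For uniformly convex potentials, the single-trace constraints determine the planar ground state, and the large-$N$ limit exists and factorizes as a consequence. Ground-state positivity enters twice. It bounds the positions through \eqref{eq:mainineq}, and it selects the annihilation operators in Lemma~\ref{lem:key}. Both uses involve only test operators with at most one momentum. Gauge invariance is not needed for either.

Theorem~\ref{thm:failure} describes a failure that the convergence theorem of Ref.~\cite{ZhouKeren} rules out in its finite-dimensional setting. The nonphysical points constructed there depend on the order and disappear in the limit. Here one functional survives every order. The inequality $\tau(V)\ge\Gamma/4$ would remove it, but no algorithm can supply enough valid inequalities for all potentials. The bootstrap lower bounds remain correct in every confining model, by Theorem~\ref{thm:physical}; only their completeness fails. Our counterexample uses many matrices and says nothing about a particular physical model.

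The main open case is \eqref{eq:model} with $g=0$ at strong coupling, together with its massless limit. We have not evaluated $\lambda_0$, and we do not claim that Corollary~\ref{cor:quartic} reaches the couplings of Ref.~\cite{LinZheng}. For $\mu>0$ the moment bounds and Theorem~\ref{thm:physical} hold at every coupling, so only uniqueness is missing. We have also imposed factorization exactly, whereas large computations replace it by a convex relaxation \cite{KazakovZheng,LinZheng}. Convergence of that relaxation, and a rate in \eqref{eq:bootlimit}, remain to be established.

\end{document}
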